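\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title[Topological couplings and locally compact models]{Topological couplings of arbitrary topological groups and locally compact models of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Rosendal proved that two second countable locally compact groups are coarsely equivalent if and only if they admit a topological coupling. Rosendal extended this to Polish groups of bounded geometry. We remove all countability, metrisability and completeness assumptions: two topological groups admit a coupling exactly when they have bounded geometry and are coarsely equivalent. In particular, the Bader--Rosendal theorem holds for all locally compact groups. We then show that every group of bounded geometry has a coupling with a locally compact group. Hence every Polish group of bounded geometry is coarsely equivalent to a second countable locally compact group, which answers a question of Rosendal. For amenable groups, the coarse equivalence can be chosen to be a continuous homomorphism.
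\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Topological groups and locally compact spaces are Hausdorff unless we say otherwise, and spaces on which groups act are nonempty.

A \emph{bornology} on a group is a family of subsets, called \emph{bounded}, which contains the finite sets and is closed under subsets, finite unions, products and inverses. A \emph{bornological group} is a topological group with a bornology. No compatibility between the two is assumed. There are two main examples.
\begin{itemize}
\item A locally compact group with its relatively compact sets. Locally compact groups carry this bornology unless another is specified.
\item Any topological group with its \emph{coarsely bounded} sets, those of finite diameter in every continuous left-invariant pseudometric \cite{Ros}. Polish groups carry this bornology.
\end{itemize}
The two agree on second countable locally compact groups.

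A map $\phi\colon G\to H$ is a \emph{coarse equivalence} if $H=\phi(G)C$ for some bounded set $C$ and, for every $E\subseteq G\times G$,
\[
\{x\inv y:(x,y)\in E\}\text{ is bounded}\iff
\{\phi(x)\inv\phi(y):(x,y)\in E\}\text{ is bounded}.
\]
This is the usual notion for the left coarse structures. It defines an equivalence relation, which depends only on the bornologies.

A \emph{gauge} is a bounded set $A$ such that every bounded set lies in $FA$ for some finite $F$. A bornological group has \emph{bounded geometry} if it has a gauge and a bounded identity neighbourhood. For Polish groups the second condition follows from the first (Lemma~\ref{lem:polish}), so this is the notion of \cite[Chapter 5]{Ros}. All locally compact groups have bounded geometry. So does the group $\Homeo_\Z(\R)$ of homeomorphisms of $\R$ commuting with the integer translations, which is not locally compact.

For an action of $G$ on $X$ and $U\subseteq X$, put
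\[
T(U)=T_G(U)=\{g\in G: gU\cap U\ne\emptyset\}.
\]
A continuous action of a bornological group $G$ on a locally compact space $X$ is \emph{geometric} if it is
\begin{itemize}
\item \emph{modest}: $BK$ is relatively compact for all bounded $B\subseteq G$ and compact $K\subseteq X$;
\item \emph{proper}: $T(K)$ is bounded for all compact $K$;
\item \emph{cocompact}: $X=GK$ for some compact $K$.
\end{itemize}
A \emph{topological coupling} of $G$ and $H$ is a locally compact space $\Omega$ with commuting geometric actions of $G$ and $H$. We write both actions on the left and regard $\Omega$ as a $(G\times H)$-space. For locally compact groups modesty is automatic, so this is the definition of \cite{BR}. The coupling \emph{realises} a map $\phi\colon G\to H$ if $\{(g,\phi(g))\inv\omega:g\in G\}$ is relatively compact for some $\omega\in\Omega$.

\subsection{Previous results}
Gromov \cite[$0.2.C_2'$]{Gro} showed that finitely generated groups are quasi-isometric if and only if they admit a topological coupling. The corresponding criterion for coarse equivalence was proved
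\begin{itemize}
\item for discrete groups by Brodskiy, Dydak and Mitra \cite[Section 7]{BDM};
\item for second countable locally compact groups by Bader and Rosendal \cite{BR};
\item for Polish groups of bounded geometry by Rosendal \cite[Chapter 5]{Ros}.
\end{itemize}
Koivisto, Kyed and Raum \cite{KKR} showed that in the setting of \cite{BR} the coupling can be taken second countable and free. For general locally compact groups, the easy implication, from couplings to coarse equivalence, is treated by Kalantari \cite{Kal}. Rosendal also proved that a Polish group has bounded geometry if and only if it has a geometric action. He asked in \cite{Ros} whether every such group is coarsely equivalent to a locally compact group.

\subsection{New results}
The first theorem contains the three criteria above and makes no assumption on the groups.

\begin{mainthm}\label{A}
Two bornological groups $G$ and $H$ admit a topological coupling if and only if they have bounded geometry and are coarsely equivalent. In particular, two arbitrary locally compact groups are coarsely equivalent if and only if they admit a topological coupling. When these conditions hold:
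\begin{enumerate}
\item every coarse equivalence $G\to H$ is realised by a coupling, which can be taken second countable if $G$ and $H$ are separable;
\item if $G$ and $H$ are locally compact, they have a coupling on which $G\times H$ acts freely and minimally.
\end{enumerate}
\end{mainthm}

The earlier criteria all start from two groups known to be coarsely equivalent. Our second theorem starts from one group and produces a locally compact partner.

\begin{mainthm}\label{B}
Every bornological group $G$ of bounded geometry is coarsely equivalent to, and has a topological coupling with, a locally compact group $L$. If $G$ is a countable union of bounded sets, then $L$ can be taken second countable.
\end{mainthm}

The simplest couplings come from continuous homomorphisms $\pi\colon G\to L$ that are coarse equivalences: take $\Omega=L$ and $(g,l)x=\pi(g)xl\inv$. Such a homomorphism need not exist (Example~\ref{ex}), and we determine when it does. A topological group is \emph{amenable} if each of its continuous actions on a compact Hausdorff space preserves a Radon probability measure.

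\begin{mainthm}\label{C}
For a bornological group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some geometric action of $G$ preserves a nonzero Radon measure.
\item[(b)] There is a continuous homomorphism with dense image from $G$ to a locally compact group $L$ which is a coarse equivalence.
\end{enumerate}
Both hold if $G$ is amenable and has bounded geometry, and $L$ is then amenable.
\end{mainthm}

These theorems answer Rosendal's question.

\begin{maincor}\label{D}
For a Polish group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has bounded geometry.
\item $G$ is coarsely equivalent to a second countable locally compact group.
\item $G$ has a second countable coupling with a second countable locally compact group.
\end{enumerate}
If $G$ is amenable, they are also equivalent to:
\begin{enumerate}
\item[(4)] $G$ has a geometric action by isometries on a proper metric space.
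\end{enumerate}
\end{maincor}

They also characterise the metric spaces that are coarsely equivalent to the groups considered in \cite{BR}. A \emph{cobounded coarse action} of a group $G$ on a metric space $X$ is a family of maps $x\mapsto g\cdot x$ for which there are $c\ge0$, $o\in X$ and a nondecreasing $\eta\colon[0,\infty)\to[0,\infty)$ such that $G\cdot o$ is $c$-dense and
\[
d(g\cdot x,g\cdot y)\le\eta(d(x,y)),\qquad d(g\cdot(h\cdot x),(gh)\cdot x)\le c,\qquad d(1\cdot x,x)\le c
\]
for all $g,h,x,y$. Cobounded quasi-actions are examples.

\begin{maincor}\label{E}
Let $X$ be a metric space for which there is $r>0$ such that every ball is covered by finitely many balls of radius $r$. Then $X$ is coarsely equivalent to a second countable locally compact group if and only if some group has a cobounded coarse action on $X$.
\end{maincor}

\subsection{Methods and credit}
As in \cite{Gro,BR}, the coupling in Theorem~\ref{A} is a space of functions. We use the orbit closure of the distance function to the graph of $\phi$ in $G\times H$. This needs neither Haar measure nor partitions of unity.

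Theorem~\ref{B} builds on the theory of approximate groups. A symmetric gauge containing $1$ is a commensurated approximate subgroup. Hrushovski \cite{Hru2} proved that such a set is modelled by a quasi-homomorphism into a locally compact group (see also \cite[Theorem 2.9]{Mac}). In our language, that statement provides a coarse \emph{embedding}. Krupi\'nski and Pillay \cite{KP} constructed such models from the Ellis group of a locally compact subflow of $\beta G$, using the classical $\tau$-topology \cite{Gla}. Our group $L$ is obtained by their construction, adapted to bornologies. What we add is that the minimal subflow is itself a topological coupling between $G$ and the Ellis group (Lemma~\ref{lem:M}), which gives a coarse \emph{equivalence}. We give the whole argument and use no result of \cite{Hru2,KP}.

Theorem~\ref{C} is a topological counterpart of the model theorems for approximate groups with an invariant measure \cite{Hru1,MW}. Lemma~\ref{lem:roots} adapts the minimisation argument of Sanders \cite{San} and Massicot--Wagner \cite{MW}. Amenability as a topological group gives invariant measures only on compact spaces. We use Theorem~\ref{B} to get one for a geometric action.

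\subsection{Classical results used}
\begin{enumerate}
\item[(F1)] (Birkhoff--Kakutani; see \cite[Section 3.3]{AT}.) For every identity neighbourhood $A$ in a topological group there is a continuous left-invariant pseudometric $\rho\le1$ with $\{x:\rho(1,x)<1\}\subseteq A$.
\item[(F2)] (Veech \cite{Vee}.) Every locally compact group has a free continuous action on a compact Hausdorff space.
\item[(F3)] (See \cite[Chapters 2--4]{HS}.) The multiplication of a discrete group $G$ extends to an associative operation on its Stone--\v Cech compactification $\beta G$ such that $p\mapsto pq$ and $p\mapsto gp$ are continuous for all $q\in\beta G$ and $g\in G$. Every nonempty compact subsemigroup of $\beta G$ contains an idempotent.
\item[(F4)] (Ellis \cite{Ell}.) A group with a locally compact Hausdorff topology in which multiplication is separately continuous is a topological group.
\item[(F5)] (Kakutani--Kodaira and Struble; see \cite[Section 2.B]{CH}.) A $\sigma$-compact locally compact group has a compact normal subgroup with second countable quotient. A second countable locally compact group has a compatible proper left-invariant metric.
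\item[(F6)] (Ra\u{\i}kov; see \cite[Section 3.6]{AT}.) Every topological group is a dense subgroup of a topological group that is complete in its two-sided uniformity.
\end{enumerate}

\section{Preliminaries}

The arguments in this section are standard. We include them because we need them for arbitrary bornologies.

\begin{lemma}\label{lem:basic}
Suppose that $G$ acts geometrically on $X$. Then $G$ has bounded geometry, and its action on every nonempty closed invariant subset of $X$ is geometric.
\end{lemma}

\begin{proof}
Choose a relatively compact open $U$ with $GU=X$, and $x\in U$. The set $A=\{g:gx\in U\}$ is an identity neighbourhood, and it is bounded because $A\subseteq T(\ov U)$. If $B$ is bounded, then $Bx$ is relatively compact. So $Bx\subseteq FU$ for some finite $F$, and $B\subseteq FA$. The second assertion is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:min}
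Every cocompact action by homeomorphisms on a locally compact space has a minimal nonempty closed invariant subset.
\end{lemma}

\begin{proof}
All nonempty invariant sets meet one fixed compact set. Hence a chain of nonempty closed invariant sets has nonempty intersection, and Zorn's lemma applies.
\end{proof}

\begin{lemma}\label{lem:easy}
If $G$ and $H$ have a topological coupling $\Omega$, they are coarsely equivalent.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and a compact $K$ with $GK=HK=\Omega$. If $(g,h)\in T_{G\times H}(K)$ and $g$ lies in a bounded set $B$, then $h$ lies in the bounded set $T_H(K\cup\ov{BK})$. By symmetry, one projection of a subset of $T_{G\times H}(K)$ is bounded if and only if the other is.

Let $\Gamma=\{\gamma\in G\times H:\gamma\inv\omega\in K\}$. It projects onto both factors, and $\Gamma\inv\Gamma\subseteq T_{G\times H}(K)$. Choose $\phi\colon G\to H$ with graph in $\Gamma$. Then $(x\inv y,\phi(x)\inv\phi(y))\in T_{G\times H}(K)$ for all $x,y$, which gives the boundedness condition in the definition of a coarse equivalence. Given $h\in H$, choose $g$ with $(g,h)\in\Gamma$. Then $(1,\phi(g)\inv h)\in\Gamma\inv\Gamma$. Thus $H=\phi(G)T_H(K)$.
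\end{proof}

\begin{lemma}[cf.\ {\cite[Chapter 5]{Ros}}]\label{lem:polish}
A Polish group with a gauge $A$ has a bounded identity neighbourhood.
\end{lemma}

\begin{proof}
The set $C=\ov{A\inv A}$ is coarsely bounded, so it suffices to show that it has nonempty interior. If not, we can choose inductively $g_n\to1$ with $g_n\notin\bigcup_{m<n}g_mC$. The set $\{g_n:n\ge1\}$ is infinite and relatively compact, hence bounded. It meets each left translate of $A$ in at most one point, which is impossible since $A$ is a gauge.
\end{proof}

\section{Proof of Theorem \ref{A}}

Necessity follows from Lemmas~\ref{lem:basic} and~\ref{lem:easy}. For sufficiency, let $G$ and $H$ have bounded geometry and let $\phi\colon G\to H$ be a coarse equivalence.

Put $P=G\times H$ and regard $G$ and $H$ as normal subgroups of $P$. Call a subset of $P$ bounded if both its projections are bounded. A bounded superset of a gauge is a gauge, so $G$ and $H$ have symmetric gauges $A_G$ and $A_H$ that are identity neighbourhoods. Then $A=A_G\times A_H$ has the same properties in $P$.

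\subsection*{Step 1: the graph}
Choose a bounded $C\subseteq H$ with $1\in C$ and $\phi(G)C=H$, and let
\[
\Gamma=\{(g,\phi(g)c):g\in G,\ c\in C\}.
\]
This set projects onto both factors. The elements of $\Gamma\inv\Gamma$ have the form $(x\inv y,\,c\inv\phi(x)\inv\phi(y)c')$ with $c,c'\in C$. Since $\phi$ is a coarse equivalence, a subset of $\Gamma\inv\Gamma$ with one bounded projection is bounded. That is,
\begin{equation}\label{eq:graph}
\Gamma\inv\Gamma\cap BG\ \text{ and }\ \Gamma\inv\Gamma\cap BH\ \text{ are bounded for every bounded }B\subseteq P.
\end{equation}
Steps 2--4 use only these properties of $\Gamma$, which are symmetric in $G$ and $H$.

\subsection*{Step 2: a pseudometric}
Take $\rho$ as in (F1) for $A\subseteq P$. Define $d\colon P\times P\to[0,\infty]$ by
\[
d(x,y)=\inf\Big\{\sum_{i=1}^n\rho(x_{i-1},x_i):\ x_0=x,\ x_n=y,\ x_{i-1}\inv x_i\in A\text{ for all }i\Big\},
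\]
where $\inf\emptyset=\infty$. This is a left-invariant pseudometric that may take the value $\infty$. For $a\in A$ we have $d(x,xa)\le\rho(1,a)\le1$. In particular, $d(x_i,x)\to0$ whenever $x_i\to x$ in $P$. Moreover, for integers $k\ge1$,
\begin{equation}\label{eq:ball}
d(x,y)<k\ \Longrightarrow\ x\inv y\in A^{2k}.
\end{equation}
To see this, take a chain from $x$ to $y$ of length less than $k$. Let $j$ be maximal such that $x_0,\dots,x_j$ has length less than $1$. Then $x_0\inv x_j\in A$. If $j=n$, as is the case when $k=1$, we are done. Otherwise $x_0\inv x_{j+1}\in A^2$, and $x_{j+1},\dots,x_n$ has length less than $k-1$. Now use induction on $k$.

\subsection*{Step 3: the space}
Let
\[
Z=\{f\colon P\to[0,\infty]:\ f(x)\le f(y)+d(x,y)\text{ for all }x,y\in P\}.
\]
It is closed in the product $[0,\infty]^P$, hence compact Hausdorff. The group $P$ acts on $Z$ by $(pf)(x)=f(p\inv x)$. This action is jointly continuous. Indeed, let $p_i\to p$ and $f_i\to f$, and fix $x$. Each of $f_i(p_i\inv x)$ and $f_i(p\inv x)$ is at most the other plus $d(p_i\inv x,p\inv x)$, which tends to $0$. So $f_i(p_i\inv x)\to f(p\inv x)$.

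Put $\omega=d(\,\cdot\,,\Gamma)\in Z$, so that $p\omega=d(\,\cdot\,,p\Gamma)$. Define
\[
\Omega=\ov{P\omega}\setminus\{\infty\},
\]
where $\infty$ denotes the constant function. This is a $P$-invariant locally compact space in which $P\omega$ is dense. For finite $F\subseteq P$ and an integer $k\ge1$, let
\[
O(F,k)=\{f\in\Omega:\ f(x)<k\text{ for some }x\in F\}.
\]
This set is open. It is relatively compact in $\Omega$, because the corresponding set defined by $f(x)\le k$ is closed in $Z$. The sets $O(F,k)$ form a directed cover of $\Omega$, so every compact subset of $\Omega$ lies in one of them. By \eqref{eq:ball},
\begin{equation}\label{eq:meet}
p\omega\in O(F,k)\ \Longrightarrow\ p\Gamma\cap FA^{2k}\ne\emptyset.
\end{equation}

\subsection*{Step 4: the actions are geometric}
By symmetry it suffices to consider $G$. Fix $O=O(F,k)$ and let $B=FA^{2k}$, a bounded subset of $P$.

\emph{Modesty.} Let $E\subseteq G$ be bounded, and choose a finite $F'\subseteq P$ with $EF\subseteq F'A$. Given $g\in E$ and $f\in O$, take $x\in F$ with $f(x)<k$ and $y\in F'$ with $gx\in yA$. Then $(gf)(y)\le(gf)(gx)+1<k+1$. Hence $EO\subseteq O(F',k+1)$.

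\emph{Properness.} Let $g\in T_G(O)$. The nonempty open set $O\cap g\inv O$ contains some $p\omega$. By \eqref{eq:meet} there are $b\in p\Gamma\cap B$ and $b'\in gp\Gamma\cap B$. Both $b$ and $g\inv b'$ lie in $p\Gamma$, so $b\inv g\inv b'\in\Gamma\inv\Gamma\cap B\inv BG$. Therefore
\[
g\inv\in B\,(\Gamma\inv\Gamma\cap B\inv BG)\,B\inv .
\]
This set does not depend on $g$, and it is bounded by \eqref{eq:graph}.

\emph{Cocompactness.} By \eqref{eq:graph}, the set $B'=G\cap B(\Gamma\inv\Gamma\cap B\inv G)$ is bounded. Choose a finite $F''\subseteq G$ with $B'\subseteq F''A_G$. Suppose that $p\omega\in O$, and pick $b\in p\Gamma\cap B$. Since $p\Gamma$ projects onto $H$, there is also some $g\in p\Gamma\cap G$. Then $b\inv g\in\Gamma\inv\Gamma\cap B\inv G$, so $g\in B'$. As $(p\omega)(g)=0$, we get $(p\omega)(y)\le1$ for some $y\in F''$. In other words, $p\omega\in F''K$, where
\[
K=\{f\in\Omega:f(1)\le1\}
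\]
is compact. Since $F''K$ is closed and $P\omega\cap O$ is dense in $O$, we have $O\subseteq F''K\subseteq GK$. The set $K$ does not depend on $O$, so $\Omega=GK$.

Thus $\Omega$ is a topological coupling.

\subsection*{Step 5: the additional assertions}
For $\gamma\in\Gamma$ we have $(\gamma\inv\omega)(1)=\omega(\gamma)=0$, so $\gamma\inv\omega\in K$. Hence $\Omega$ realises $\phi$. The elements of $Z$ are continuous functions on $P$. So if $Q\subseteq P$ is countable and dense, restriction to $Q$ embeds the compact space $Z$ in $[0,\infty]^Q$, and $\Omega$ is second countable. This proves (1).

If $G$ and $H$ are locally compact, (F2) gives a free continuous action of $P$ on a compact Hausdorff space $Y$. With the diagonal action, $\Omega\times Y$ is a coupling on which $P$ acts freely. By Lemmas~\ref{lem:min} and~\ref{lem:basic}, it has a minimal closed $P$-invariant subset, and this subset is again a coupling. This proves (2). \qed

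\section{Proof of Theorem \ref{B}}

Let $G$ be a bornological group of bounded geometry, with gauge $A$. Coarse equivalence does not involve the topology, so until \S\ref{ss:end} we give $G$ the discrete topology and keep its bornology. We first couple $G$ with an abstract group $D$. We then show that $D$ has a locally compact quotient with the same coarse geometry.

\subsection{A coupling with the Ellis group}
For $B\subseteq G$ let $\widehat B$ be its closure in $\beta G$. This set is compact and open, and
\[
\widehat B\cap G=B,\qquad \widehat B\cap\widehat C=\widehat{B\cap C},\qquad g\widehat B=\widehat{gB}.
\]

\begin{lemma}\label{lem:three}
Let $B,C\subseteq G$ and $p,q\in\beta G$.
\begin{enumerate}
\item If $p\in\widehat B$ and $q\in\widehat C$, then $pq\in\widehat{BC}$.
\item If $q\in\widehat B$ and $pq\in\widehat C$, then $p\in\widehat{CB\inv}$.
\item If $p\in\widehat B$ and $pq\in\widehat C$, then $q\in\widehat{B\inv C}$.
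\end{enumerate}
\end{lemma}

\begin{proof}
Take a net $g_i\to p$ with $g_i\in G$. Then $g_iq\to pq$. In (1), eventually $g_i\in B$, so $g_iq\in\widehat{BC}$. In (2), eventually $g_iq\in\widehat{g_iB}\cap\widehat C$, so $g_iB\cap C\neq\emptyset$ and $g_i\in CB\inv$. Both conclusions follow by taking limits. In (3), some $i$ satisfies $g_i\in B$ and $g_iq\in\widehat C$, so $q\in\widehat{g_i\inv C}\subseteq\widehat{B\inv C}$.
\end{proof}

Let $S$ be the union of the sets $\widehat B$ with $B$ bounded. It is open in $\beta G$, hence locally compact, and each of its compact subsets lies in one such $\widehat B$. By Lemma~\ref{lem:three}, $S$ is a semigroup with the following property.
\begin{equation}\label{eq:three}
\text{If two of $p$, $q$, $pq$ stay in a compact subset of $S$, then so does the third.}
\end{equation}
The action of $G$ on $S$ is geometric, since $B\widehat C\subseteq\widehat{BC}$, $T(\widehat B)=BB\inv$ and $S=G\widehat A$.

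By Lemma~\ref{lem:min}, $S$ has a minimal nonempty closed $G$-invariant subset $M$. The action of $G$ on $M$ is geometric. If $p\in S$ and $q\in M$, then $pq\in S$ is a limit of points of $Gq$, so $pq\in M$.

Fix $q\in M$. The map $M\to M$, $p\mapsto pq$, is continuous and $G$-equivariant. It is proper by \eqref{eq:three}, so its image is closed. Minimality gives
\begin{equation}\label{eq:onto}
Mq=M\qquad\text{for every }q\in M.
\end{equation}
Thus $\{p\in M:pq=q\}$ is a nonempty compact semigroup. By (F3) it contains an idempotent $u$. Since $M=Mu$, we have $pu=p$ for all $p\in M$.

Put $D=uM\subseteq M$. This is a semigroup with two-sided identity $u$. For $a\in D$, \eqref{eq:onto} gives $p\in M$ with $pa=u$, and then $(up)a=u$. So every element of $D$ has a left inverse in $D$, and $D$ is a group.

Call a subset of $D$ bounded if it is relatively compact in $M$. By \eqref{eq:three}, products of bounded sets are bounded. Inverses of bounded sets are bounded by \eqref{eq:three} applied to $a\inv a=u$. Hence this is a bornology on $D$.

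\begin{lemma}\label{lem:M}
With $G$ and $D$ discrete and carrying the above bornologies, $M$ is a topological coupling of $G$ and $D$. Consequently $G$ and $D$ are coarsely equivalent.
\end{lemma}

\begin{proof}
Since $pu=p$, right multiplication is an action of $D$ on $M$ by homeomorphisms. It commutes with $G$ by associativity. We turn it into a left action by inversion, which preserves bounded sets.

If $p$ stays in a compact set and $a\in D$ in a bounded set, then $pa$ stays in a compact set by \eqref{eq:three}. So the action is modest. If $p$ and $pa$ stay in a compact set, then $a$ stays in a bounded set, again by \eqref{eq:three}. So the action is proper.

Finally, $J=\{v\in M:uv=u\}$ is relatively compact by \eqref{eq:three}. Given $p\in M$, let $a=up\in D$ and $v=pa\inv$. Then $uv=aa\inv=u$ and $va=pu=p$. Hence $M=JD$, and the action is cocompact. The last assertion follows from Lemma~\ref{lem:easy}.
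\end{proof}

\subsection{A topology on $D$}

\begin{lemma}\label{lem:tau}
There is a topology $\tau$ on $D$, not necessarily Hausdorff, such that:
\begin{enumerate}
\item left translations, right translations and inversion are homeomorphisms;
\item the identity has a bounded open neighbourhood;
\item every net in a bounded set has a subnet converging in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open $U,V\subseteq M$ put
\[
[U,V]=\{a\in D: Ua\cap V\ne\emptyset\}.
\]
We have $[gU,gV]=[U,V]$ for $g\in G$. If $u\in U$ and $a\in V\cap D$, then $a\in[U,V]$. Conversely, let $a\in[U,V]$. Then $U\cap Va\inv$ is nonempty and open, so by minimality it contains $g\inv u$ for some $g\in G$. Thus $u\in gU$ and $a=ua\in gV$. We have shown that
\begin{equation}\label{eq:normal}
\text{if $a\in[U,V]$, we may assume $u\in U$ and $a\in V$ without changing $[U,V]$.}
\end{equation}
If $a\in[U_1,V_1]\cap[U_2,V_2]$, then after this normalisation
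\[
a\in[U_1\cap U_2,V_1\cap V_2]\subseteq[U_1,V_1]\cap[U_2,V_2].
\]
Also $[M,M]=D$. So the sets $[U,V]$ form a base for a topology $\tau$.

Property (1) follows from $b[U,V]c=[Ub\inv,Vc]$ for $b,c\in D$ and from $[U,V]\inv=[V,U]$. For (2), take $U$ nonempty, open and relatively compact. Then $[U,U]$ contains $u$, and it is bounded because $D$ acts properly.

For (3), let $(a_i)$ be a net in a bounded set. Passing to a subnet, assume that $a_i\to p$ in $M$. We claim that $a_i\to up$ in $\tau$. Let $up\in[U,V]$. By \eqref{eq:normal} we may assume $u\in U$ and $up\in V$. As $g\in G$ tends to $u$ in $\beta G$, we have $gu\to uu=u$ and $gp\to up$. So we can fix $g\in G$ with $gu\in U$ and $gp\in V$. Then eventually $(gu)a_i=ga_i\in V$, and therefore $a_i\in[U,V]$.
\end{proof}

\begin{lemma}\label{lem:quot}
There are a locally compact group $L$ and a surjective homomorphism $\pi\colon D\to L$ such that $E\subseteq D$ is bounded if and only if $\pi(E)$ is relatively compact. In particular, $\pi$ is a coarse equivalence.
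\end{lemma}

\begin{proof}
In this proof, all topological notions in $D$ refer to $\tau$. Let $N=\bigcap\ov V$, where $V$ runs over the open identity neighbourhoods. By Lemma~\ref{lem:tau}(1), $N$ is symmetric and invariant under conjugation.

Let $O$ be open and $x\in O$. Then $N\subseteq\ov{x\inv O}$, so $xN\subseteq\ov O$. Hence $On\subseteq\ov O$ for each $n\in N$. Taking closures gives
\begin{equation}\label{eq:sat}
\ov O\,N=\ov O\qquad\text{for every open }O\subseteq D.
\end{equation}
In particular, $NN\subseteq\ov V$ for every open identity neighbourhood $V$. So $N$ is a normal subgroup.

Give $L=D/N$ the quotient topology. The quotient map $\pi$ is continuous and open, and the translations of $L$ are homeomorphisms. If $x\inv y\notin N$, there is an open identity neighbourhood $V$ with $y\notin\ov{xV}$. By \eqref{eq:sat}, the interior and the complement of $\ov{xV}$ are invariant under right multiplication by $N$. They are disjoint open sets containing $x$ and $y$ respectively. So $L$ is Hausdorff.

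Let $W$ be a bounded open identity neighbourhood in $D$. If $E$ is bounded, so is $\ov E\subseteq EW\inv$. By Lemma~\ref{lem:tau}(3), every net in $\ov E$ has a subnet converging in $\ov E$. Hence $\pi(\ov E)$ is compact, and $\pi(E)$ is relatively compact. Taking $E=W$ shows that $L$ is locally compact. By (F4), $L$ is a topological group.

Conversely, if $\pi(E)$ is relatively compact, then $\pi(E)\subseteq\pi(FW)$ for some finite $F\subseteq D$. So $E\subseteq FWN\subseteq FW\ov W$, which is bounded.
\end{proof}

\subsection{Conclusion}\label{ss:end}
By Lemmas~\ref{lem:M} and~\ref{lem:quot}, there is a coarse equivalence $\phi\colon G\to L$. It maps bounded sets to bounded sets, and $L=\phi(G)C$ with $C$ compact. So if $G$ is a countable union of bounded sets, then $L$ is $\sigma$-compact. In that case (F5) lets us replace $L$ by a second countable quotient by a compact normal subgroup, since the quotient map is a coarse equivalence.

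Now restore the original topology of $G$. Theorem~\ref{A} gives a topological coupling of $G$ and $L$. \qed

\section{Proof of Theorem \ref{C}}

If (b) holds, then $G$ acts geometrically on $L$ by left translations, and this action preserves left Haar measure. So (b) implies (a).

\subsection{From a measure to a homomorphism}
Suppose that $G$ acts geometrically on $X$ and preserves a nonzero Radon measure $\mu$. Replacing $X$ by the support of $\mu$, we may assume that nonempty open sets have positive measure. Let $\mathcal U$ be the family of nonempty relatively compact open subsets of $X$. For $U\in\mathcal U$, the set $T(U)$ is a bounded, symmetric, open identity neighbourhood, and $gT(U)g\inv=T(gU)$.

\begin{lemma}\label{lem:gauge}
For every $U\in\mathcal U$, the set $T(U)$ is a gauge.
\end{lemma}

\begin{proof}
Let $B$ be bounded. The sets $bU$ with $b\in B$ have the same positive measure and lie in the compact set $\ov{BU}$. So there is a finite $F\subseteq B$ which is maximal such that the sets $fU$, $f\in F$, are pairwise disjoint. Every $bU$ meets some $fU$, and hence $B\subseteq F\,T(U)$.
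\end{proof}

\begin{lemma}\label{lem:roots}
For every $U\in\mathcal U$ and $n\ge1$ there is $V\in\mathcal U$ with $T(V)^n\subseteq T(U)^3$.
\end{lemma}

\begin{proof}
For $V\subseteq X$, let $V^+$ be the union of all translates $gU$ that meet $V$. This is an open set, the operation $V\mapsto V^+$ is monotone, and $(gV)^+=gV^+$. If $\emptyset\ne V\subseteq U$, then
\[
U\subseteq V^+\subseteq T(U)U,
\]
and $T(U)U$ is relatively compact. Therefore
\[
m=\inf\{\mu(V^+):V\subseteq U\text{ nonempty and open}\}
\]
satisfies $0<m<\infty$. Choose such a $V$ with $\mu(V^+)<m+m/n$, and put $\delta(g)=\mu(V^+\setminus gV^+)$. Since $\mu$ is invariant, $\delta(gh)\le\delta(g)+\delta(h)$.

If $g\in T(V)$, then $V\cap gV$ is a nonempty open subset of $U$. Hence
\[
\mu(V^+\cap gV^+)\ge\mu\big((V\cap gV)^+\big)\ge m,
\]
so $\delta(g)<m/n$. For $g\in T(V)^n$ it follows that $\delta(g)<m\le\mu(V^+)$, so $gV^+$ meets $V^+$. Thus $gtU\cap t'U\ne\emptyset$ for some $t,t'\in T(U)$, and $g\in t'\,T(U)\,t\inv\subseteq T(U)^3$.
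\end{proof}

Let $\mathcal N$ be the family of all sets $\bigcap_{i=1}^kT(U_i)^3$ with $k\geq 1$ and $U_i\in\mathcal U$. Its members are bounded, symmetric, open identity neighbourhoods. The family is closed under finite intersections and conjugation. By Lemma~\ref{lem:roots} with $n=6$, every $W\in\mathcal N$ contains $W'W'$ for some $W'\in\mathcal N$. Hence $\mathcal N$ is a neighbourhood base at $1$ for a group topology $\sigma$ on $G$. This topology is coarser than the given one and need not be Hausdorff.

Every $W=\bigcap_iT(U_i)^3$ in $\mathcal N$ is a gauge. Indeed, by Lemma~\ref{lem:gauge}, a bounded set is covered by finitely many nonempty sets of the form $\bigcap_if_iT(U_i)$. If $x$ belongs to such a set, then that set lies in $x\bigcap_iT(U_i)^2\subseteq xW$.

Let $L$ be the completion (F6) of the Hausdorff quotient of $(G,\sigma)$, and let $\pi\colon G\to L$ be the natural homomorphism. It has dense image, and $\sigma$ is the pullback of the topology of $L$. In particular, $\pi$ is continuous for the original topology of $G$.

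Let $B$ be bounded. For each $W\in\mathcal N$, finitely many left translates of $W$ cover $B$. Applying this to $B\inv$, we see that finitely many right translates do too. So $\pi(B)$ is totally bounded in the left and in the right uniformity, and hence in the two-sided uniformity. By completeness it is relatively compact. For $W\in\mathcal N$, the closure of $\pi(W)$ is therefore a compact identity neighbourhood. Thus $L$ is locally compact.

Fix $W\in\mathcal N$ and a relatively compact open identity neighbourhood $O\subseteq L$ with $\pi\inv(O)\subseteq W$. By density, $L=\pi(G)O$. So a compact $C\subseteq L$ lies in $\pi(F)O$ for some finite $F\subseteq G$, and $\pi\inv(C)\subseteq FW$ is bounded. We have shown that $B$ is bounded if and only if $\pi(B)$ is relatively compact, and that $L=\pi(G)O$. Hence $\pi$ is a coarse equivalence, and (a) implies (b).

\subsection{Amenable groups}
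Let $G$ be amenable and of bounded geometry. By Theorem~\ref{B}, it has a coupling $\Omega$ with a locally compact group $H$. Since $H$ acts properly and cocompactly, $Y=H\backslash\Omega$ is compact Hausdorff. The quotient map is open, so the induced action of $G$ on $Y$ is continuous. Let $\nu$ be a $G$-invariant Radon probability measure on $Y$.

For $f\in C_c(\Omega)$, integration against left Haar measure on $H$ defines
\[
f^\flat(H\omega)=\int_Hf(h\inv\omega)\,dh .
\]
This is well defined by left invariance. It is continuous because, for $\omega$ in a compact set, the integrands are supported in one compact subset of $H$. Since the two actions commute, $f\mapsto\int_Yf^\flat\,d\nu$ is a $G$-invariant positive functional on $C_c(\Omega)$. It is nonzero: if $f\ge0$ is positive on a compact set $K$ with $HK=\Omega$, then $f^\flat>0$ everywhere. The corresponding Radon measure witnesses (a), so (b) holds as well.

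Finally, let $\pi\colon G\to L$ be as in (b). Any continuous action of $L$ on a compact Hausdorff space has a $\pi(G)$-invariant Radon probability measure. The stabiliser of this measure is closed and $\pi(G)$ is dense, so the measure is $L$-invariant. Thus $L$ is amenable. \qed

\begin{example}\label{ex}
Bounded geometry alone does not imply (b). The Polish group $G=\Homeo_\Z(\R)$ has bounded geometry and is coarsely equivalent to $\Z$ \cite[Chapter 5]{Ros}. The stabiliser of $x\in\R$ is isomorphic to $\Homeo_+[0,1]$ and is transitive on $(x,x+1)$. So the subgroup generated by all point stabilisers has open orbits. It is therefore transitive on $\R$, and hence equals $G$.

Megrelishvili \cite{Meg} proved that every continuous unitary representation of $\Homeo_+[0,1]$ is trivial. The same then holds for $G$. The regular representation of a locally compact group is faithful, so every continuous homomorphism from $G$ to a locally compact group is trivial. Thus the coarse equivalence in Theorem~\ref{B} cannot in general be a continuous homomorphism.
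\end{example}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{D}]
Assume (1). Being separable, $G$ is covered by countably many translates of a bounded identity neighbourhood. So Theorem~\ref{B} gives (2), and then Theorem~\ref{A}(1) gives (3). Each of (3) and (4) implies (1) by Lemma~\ref{lem:basic}.

Assume (2). Let $\phi\colon G\to L$ be a coarse equivalence to a locally compact group, and let $V\subseteq L$ be a compact identity neighbourhood. The set
\[
A=\{x\inv y:\phi(x)\inv\phi(y)\in V\inv V\}
\]
is bounded. A bounded subset of $G$ is covered by finitely many sets $\phi\inv(lV)$, and each of these lies in a left translate of $A$. So $A$ is a gauge, and Lemma~\ref{lem:polish} gives (1).

Finally, let $G$ be amenable and satisfy (1). Take $\pi\colon G\to L$ from Theorem~\ref{C}. As in \S\ref{ss:end}, $L$ is $\sigma$-compact, and after dividing by a compact normal subgroup we may assume that it is second countable. By (F5), $L$ has a compatible proper left-invariant metric. The action of $G$ on $L$ by left translations witnesses (4).
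\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $L$ be a second countable locally compact group with a compatible proper left-invariant metric. If $\alpha\colon X\to L$ is a coarse equivalence with coarse inverse $\alpha'$, then $g\cdot x=\alpha'(g\alpha(x))$ is a cobounded coarse action of $L$ on $X$.

Conversely, let $G$ have a cobounded coarse action on $X$, with data $c,o,\eta$. Put $|g|=d(o,g\cdot o)$. The defining inequalities give
\begin{equation}\label{eq:orbit}
d(g\cdot o,h\cdot o)\le\eta(|g\inv h|)+c,\qquad |g\inv h|\le\eta\big(d(g\cdot o,h\cdot o)\big)+3c .
\end{equation}
In particular, $|gh|\le|g|+\eta(|h|)+c$ and $|g\inv|\le\eta(|g|+c)+3c$. So the sets on which $|\cdot|$ is bounded form a bornology, and $G$ is a countable union of bounded sets. By \eqref{eq:orbit} and coboundedness, $g\mapsto g\cdot o$ is a coarse equivalence from $G$ to $X$.

If $B$ is bounded, then $B\cdot o$ is covered by finitely many balls of radius $r$. By \eqref{eq:orbit}, it follows that $\{g:|g|\le\eta(2r)+3c\}$ is a gauge. So $G$, with the discrete topology and this bornology, has bounded geometry. By Theorem~\ref{B}, it is coarsely equivalent to a second countable locally compact group, and hence so is $X$.
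\end{proof}

\end{document}
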